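\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\prox}{\mathsf{prox}}
\newcommand{\convd}{\stackrel{\mathrm{d}}{\rightarrow}}
\newcommand{\convP}{\stackrel{\mathbb{P}}{\rightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}
\newcommand{\taus}{\tau_{\ast}}
\newcommand{\bs}{b_{\ast}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\hbeta}{\hat{\bm{\beta}}}
\newcommand{\tbeta}{\tilde{\bm{\beta}}}
\newcommand{\bX}{\bm{X}}
\newcommand{\tX}{\tilde{\bm{X}}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bu}{\bm{u}}
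\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\vs}{\bm{s}}
\newcommand{\hs}{\hat{\bm{s}}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bzero}{\bm{0}}

\title{The Rescaled Chi-Square in High-Dimensional Logistic Regression\\ Follows from \emph{Convexity} and \emph{Rotational Invariance}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The textbook calibration of the likelihood-ratio test fails in a logistic model whose number $p$ of covariates is proportional to the sample size $n$. Sur, Chen and Cand\`es found the right one. For Gaussian covariates, under the global null and with $p/n\to\kappa\in(0,1/2)$, twice the log-likelihood ratio for $k$ coefficients tends to $\alpha(\kappa)\chi^2_k$, where $\alpha(\kappa)$ is determined by two scalar equations. Their proof combines a covering argument for cones, approximate message passing, and a leave-one-out analysis of the inverse Hessian.

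We give a short proof of the whole theorem that never uses a second derivative. Gordon's escape theorem yields the limiting standard deviations of the score and of the estimate. The Gaussian Poincar\'e inequality shows that the profile log-likelihood is, in the limit, a linear function minus a radial one. Adding one fictitious covariate then forces the radial function to be a parabola, and $\alpha(\kappa)$ emerges as the product of the two standard deviations.

The proof covers the logistic and probit models, every covariance and every fixed $k$, and it asks less of a general link than the original does.
\end{abstract}

\section{Introduction}

To decide whether a few covariates matter in a logistic regression, one usually refits the model without them and looks up twice the drop in log-likelihood in a chi-square table. Sur, Chen and Cand\`es \cite{SCC} showed that the table is off by a constant factor once the number of covariates is a fixed fraction of the sample size, and they computed this factor. Their theorem takes a few lines to state, but its proof is long. The purpose of this paper is to prove it in a few pages.

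\subsection{Binary regression and the likelihood-ratio test}

Consider independent pairs $(y_i,\bX_i)\in\{0,1\}\times\R^p$, $1\le i\le n$, with $\mathbb{P}(y_i=1\mid\bX_i)=\mu(\bX_i^\top\bbeta)$ and $\mu(t)+\mu(-t)=1$. Put $\tilde y_i=2y_i-1$ and $\rho(t)=-\log\mu(-t)$. Following \cite{SCC}, we call $\rho$ the \emph{effective link}. It equals $\log(1+e^t)$ for the logistic model and $-\log\Phi(-t)$ for the probit model. The maximum likelihood estimate (MLE) $\hbeta$ minimizes
\[
\ell(\bbeta)=\sum_{i=1}^n\rho(-\tilde y_i\bX_i^\top\bbeta),
\]
and the log-likelihood ratio (LLR) statistic for a set $J$ of $k$ coefficients is
\[
\Lambda_J=\inf_{\bbeta:\,\bbeta_J=\bzero}\ell(\bbeta)-\inf_{\bbeta}\ell(\bbeta).
\]
For fixed $p$, Wilks' theorem \cite{Wilks} gives $2\Lambda_J\convd\chi_k^2$ under the null.

\subsection{The difficulty in high dimensions}

The statistic $\Lambda_J$ is a difference of order one between two optimal values of order $n$, so a law of large numbers for these values is too coarse to detect it. The route taken in \cite{SCC} is a Taylor expansion. One must then bound the Hessian from below, build a surrogate for the MLE, control all $n$ fitted values to dispose of the cubic term, and find the limit of the trace of the inverse Hessian. The last task requires refitting the model with one and with two observations removed.

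\subsection{Can the Hessian be avoided?}

Suppose for a moment that the profile log-likelihood of a coefficient is a parabola. Twice its height is then its slope at the origin, which is the score, times the location of its peak, which is the estimate. Both are asymptotically Gaussian for reasons of symmetry, and their variances are first-order quantities. Hence the curvature need not be computed.

Our main observation is that the parabolic shape need not be computed either. In the limit, the length of the estimate is an increasing function of the length of the score. This function may be random, but it is independent of the score and is the same whether we test $k$ or $k+1$ coefficients. We show that a random function carrying $\chi_k$ to $\chi_k$ and $\chi_{k+1}$ to $\chi_{k+1}$ must be the identity.

\section{Main results}

\subsection{Modelling assumptions}\label{sec:assumptions}

Let $n\to\infty$ with $p/n\to\kappa\in(0,1/2)$. We assume the following.
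\begin{itemize}
\item The rows of the design $\bX\in\R^{n\times p}$ are i.i.d.\ $\N(\bzero,\bm\Sigma)$, where $\bm\Sigma=\bm\Sigma(n)$ is any positive definite matrix.
\item The global null $\bbeta=\bzero$ holds, so the $y_i$ are fair coin flips independent of $\bX$.
\item The function $\rho$ is nonnegative, increasing, strictly convex and differentiable, and $\rho'$ is $L$-Lipschitz for some $L<\infty$.
\end{itemize}
The logistic link qualifies because $\rho'>0$ and $0<\rho''\le1/4$. For the probit link and $Z\sim\N(0,1)$, we have $\rho'(t)=\E[Z\mid Z>t]>\max\{t,0\}$ and $\rho''(t)=\rho'(t)(\rho'(t)-t)=1-\mathrm{Var}(Z\mid Z>t)$. Thus $0<\rho''<1$, and it qualifies too.

\subsection{The limiting distribution of the LLR}

\subsubsection{A system of equations}

For $b>0$, let $\prox_{b\rho}(z)$ be the unique solution $x$ of $x+b\rho'(x)=z$, and set $\Psi(z;b)=b\rho'(\prox_{b\rho}(z))$. Both functions are $1$-Lipschitz in $z$. With $\Psi'$ the derivative in $z$, the system of \cite{SCC} is
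\begin{equation}\label{eq:system}
\kappa\tau^2=\E\big[\Psi(\tau Z;b)^2\big],\qquad \kappa=\E\big[\Psi'(\tau Z;b)\big],\qquad \tau,b>0.
\end{equation}
It has a geometric meaning. Put $U=\prox_{b\rho}(\tau Z)$, so that $\tau Z=U+b\rho'(U)$. By Gaussian integration by parts, the second equation reads $\kappa\tau^2=\E[\tau Z\cdot b\rho'(U)]$. Subtracting the first equation and applying Pythagoras' theorem, we find that \eqref{eq:system} is equivalent to
\begin{equation}\label{eq:system2}
\E[U\rho'(U)]=0,\qquad \E[U^2]=(1-\kappa)\tau^2 .
\end{equation}

\begin{proposition}\label{prop:exist}
The system \eqref{eq:system} has a solution.
\end{proposition}
\begin{proof}
See Appendix \ref{app:exist}.
\end{proof}

\subsubsection{Main result}

\begin{theorem}[Sur, Chen and Cand\`es]\label{thm:main}
Under the assumptions of Section \ref{sec:assumptions}, the system \eqref{eq:system} has exactly one solution $(\taus,\bs)$. For every fixed $k\geq1$ and any nonrandom sets $J=J(n)$ of $k$ indices,
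\[
2\Lambda_J~\convd~\frac{\taus^2}{\bs}\,\chi^2_k .
\]
\end{theorem}

\subsubsection{Extensions}

Besides the logistic and probit models, \cite[Theorem 1]{SCC} covers all links that obey six conditions, listed in Section 2.3.3 of that paper. These links satisfy our assumptions. Indeed, the first and third conditions include $\rho(t)\ge\max\{t,0\}$, $\rho''>0$ and $\sup\rho''<\infty$. The symmetry of $\mu$ reads $e^{-\rho(t)}+e^{-\rho(-t)}=1$, so $\rho(t)\ge t$ forces $\rho(-\infty)=0$, and a strictly convex function with a finite limit at $-\infty$ is increasing. The other four conditions, among them a bounded third derivative, can be dropped.

We use the monotonicity of $\rho$ only in Proposition \ref{prop:exist}. The theorem therefore also holds for a non-monotone $\rho$ whenever \eqref{eq:system} has a solution, which is what the last two conditions of \cite{SCC} postulate.

\subsection{Reduction to independent covariates}

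\begin{lemma}[{\cite{SCC,ZSC}}]
The law of $\Lambda_J$ is unchanged if we take $\bm\Sigma=\bI_p$, $\tilde y_i=-1$ for all $i$, and $J=\{p-k+1,\dots,p\}$.
\end{lemma}
\begin{proof}
The vectors $-\tilde y_i\bX_i$ are again i.i.d.\ $\N(\bzero,\bm\Sigma)$, which removes the signs. The statistic now depends only on the span of all the columns and the span of those outside $J$. Put the variables in $J$ last. By the Cholesky factorization, $\bX$ is a standard Gaussian matrix times an invertible upper triangular one, and the triangular factor changes neither span.
\end{proof}

We work in this setting from now on, so that $\ell(\bbeta)=\sum_i\rho(\bX_i^\top\bbeta)$. An MLE that does not exist is set to $\bzero$.

\subsection{Proof architecture}

Fix any solution $(\taus,\bs)$ of \eqref{eq:system}, and define
\begin{equation}\label{eq:constants}
a=\taus\sqrt{1-\kappa},\qquad \sigma=\frac{\taus\sqrt\kappa}{\bs},\qquad \gamma=\frac{\taus}{\sqrt\kappa}.
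\end{equation}

\subsubsection{Step 1: the lengths of the MLE and of the residuals}

\begin{theorem}\label{thm:norms}
With probability tending to one, the MLE exists and is unique. Moreover,
\[
\|\hbeta\|\convP\taus\qquad\text{and}\qquad \frac1n\sum_{i=1}^n\rho'(\bX_i^\top\hbeta)^2\convP\sigma^2 .
\]
\end{theorem}

This is proved in Section \ref{sec:norms}. The two limits determine $\taus$ and $\bs$, while the random variables do not depend on which solution we fixed. Hence \emph{the solution of \eqref{eq:system} is unique}. The theorem holds for every sequence with $p/n\to\kappa$, so we may add or remove a fixed number of columns when applying it.

\begin{corollary}\label{cor:marginal}
For fixed $m$, the vector of the last $m$ coordinates of $\sqrt n\,\hbeta$ converges in distribution to $\N(\bzero,\gamma^2\bI_m)$.
\end{corollary}
\begin{proof}
For orthogonal $\bm O$, the design $\bX\bm O$ has the law of $\bX$ and has MLE $\bm O^\top\hbeta$. So $\hbeta$ is distributed as $\|\hbeta\|\,\bm\zeta/\|\bm\zeta\|$ with an independent $\bm\zeta\sim\N(\bzero,\bI_p)$, and $\sqrt n\|\hbeta\|/\|\bm\zeta\|\convP\gamma$.
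\end{proof}

\subsubsection{Step 2: from the MLE to the LLR}

\begin{theorem}\label{thm:wald}
We have $2\Lambda_J-\dfrac{\sigma}{\gamma}\,n\|\hbeta_J\|^2\convP0$.
\end{theorem}

This is proved in Section \ref{sec:llr}. Together with Corollary \ref{cor:marginal} it gives $2\Lambda_J\convd\sigma\gamma\chi_k^2$. Since $\sigma\gamma=\taus^2/\bs$, Theorem \ref{thm:main} follows.

\subsection{Comparison with the classical regime}

We shall see that $\sigma^2$ is the limiting variance of the normalized score of a tested coefficient, just as $\gamma^2$ is that of its normalized estimate. For fixed $p$, these variances are the Fisher information and its reciprocal, so $\sigma\gamma=1$ as Wilks' theorem requires. In high dimensions they are no longer reciprocal, and the rescaling factor $\sigma\gamma$ measures the discrepancy.

\subsection{Prior art}

Theorem \ref{thm:main} is due to \cite{SCC}. So are the division into two steps, the limit of $\|\hbeta\|$ (which holds there almost surely), the statement of Theorem \ref{thm:wald} for $k=1$, and the arguments given above for uniqueness and for Corollary \ref{cor:marginal}. We use no result of that paper as an input. The system \eqref{eq:system} originates in robust regression \cite{EKBBLY}, where it was justified by approximate message passing \cite{DM} and by leave-one-out arguments \cite{EK}. The theory was extended beyond the global null in \cite{SC,ZSC}. To our knowledge, the existing proofs of the LLR limit all go through the leave-one-out analysis, and recent work on penalized likelihood ratios still refers to it \cite{Sterz}. The finite-sample bounds of \cite{CPZ} concern a different statistic, which tests all $p$ coefficients.

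Our first step is a geometric variant of the Gaussian comparison method \cite{Gordon,Stojnic,TAH}, which has been applied to binary regression in \cite{SAH,TPT}. From that method we take two ideas: localizing a minimizer by excluding the atypical points, and obtaining the matching bound by duality. Bounding a Gaussian width by the distance to a point of the polar cone is a device from \cite{CRPW}. What we gain by working with level sets is that there is no auxiliary min--max problem to solve and no preliminary bound on $\|\hbeta\|$. The proof of Proposition \ref{prop:exist} specializes the Hilbert-space argument of Bellec and Koriyama \cite{BK,KB}, which builds on \cite{MRSY}.

Stein and Poincar\'e inequalities have been used before to study single coordinates of M-estimators \cite{BSZ,Bellec}, and the product of score and estimate is known in classical theory as the gradient statistic \cite{Terrell}. We have not seen elsewhere the identification of the profile likelihood from two consecutive dimensions (Lemma \ref{lem:rigid}). It replaces the entire leave-one-out analysis and is the main contribution of this paper.

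\subsection{Notations}

The Euclidean norm is $\|\cdot\|$. On $\R^n$ we also use $\ip{\bu}{\bv}=\bu^\top\bv/n$ and $\|\bu\|_n=\|\bu\|/\sqrt n$. Scalar functions act on vectors entrywise. Throughout, $Z\sim\N(0,1)$ and $\bg\sim\N(\bzero,\bI_n)$, and $\chi_m$ is the law of the length of a standard Gaussian vector in $\R^m$. Constants do not depend on $n$, and ``w.h.p.'' means with probability tending to one.

\section{Preliminaries}

We rely on two classical Gaussian inequalities.
\begin{itemize}
\item \emph{Gordon's escape theorem} (\cite{Gordon}, in the form given in \cite[Section 3]{BMR}). Let $S$ be a nonempty closed subset of the Euclidean unit sphere of $\R^n$, with width $w(S)=\E\sup_{\bx\in S}\bg^\top\bx<\sqrt{d-1}$. A uniformly random subspace of codimension $d$ meets $S$ with probability at most $\exp\{-(\sqrt{d-1}-w(S))^2/2\}$.
\item \emph{The Poincar\'e inequality} (\cite[Theorem 3.20]{BLM}, extended from $C^1$ functions by smoothing). If $\varphi:\R^n\to\R$ is locally Lipschitz, then $\mathrm{Var}\,\varphi(\bg)\le\E\|\nabla\varphi(\bg)\|^2$.
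\end{itemize}
The first will be used in the following form.

\begin{lemma}\label{lem:escape}
Let $V\subset\R^n$ be a uniformly random subspace of codimension $d$, where $d/n\to c>0$, and let $T=T(n)\subset\{\bth:\|\bth\|_n=1\}$ be nonrandom. If $\sup_{\bth\in T}\ip{\bg}{\bth}\le\omega$ w.h.p.\ for some constant $\omega<\sqrt c$, then $V\cap T=\emptyset$ w.h.p.
\end{lemma}
\begin{proof}
We may assume that $T$ is nonempty and closed. The supremum never exceeds $\|\bg\|_n$, whose second moment is $1$. By Cauchy--Schwarz, its expectation is at most $\omega+o(1)$. Hence $w(T/\sqrt n)\le(\omega+o(1))\sqrt n$, and Gordon's theorem applies.
\end{proof}

We also record two facts about convex functions. Let $F(\bu)=\frac1n\sum_i\rho(u_i)$. Since $\rho$ is convex and $\rho'$ is $L$-Lipschitz,
\begin{equation}\label{eq:taylor}
0\le F(\bu+\bh)-F(\bu)-\ip{\rho'(\bu)}{\bh}\le\frac L2\|\bh\|_n^2 .
\end{equation}
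As $\|\rho'(\bu)\|_n\le|\rho'(0)|+L\|\bu\|_n$, the function $F$ is Lipschitz for $\|\cdot\|_n$ on each ball $\{\|\bu\|_n\le A\}$, with a constant independent of $n$.

\begin{lemma}\label{lem:sandwich}
Let $\varphi:\R^d\to\R$ be convex with $0\le\varphi(\bx)\le C\|\bx\|^2/2$ for all $\bx$. Then every subgradient $\bm q$ of $\varphi$ at $\bx$ obeys $\|\bm q\|\le2C\|\bx\|$.
\end{lemma}
\begin{proof}
For $\bm q\ne\bzero$ and $t>0$, we have $t\|\bm q\|\le\varphi(\bx+t\bm q/\|\bm q\|)-\varphi(\bx)\le C(\|\bx\|+t)^2/2$. Divide by $t$ and let $t\downarrow\|\bx\|$.
\end{proof}

\section{How large are the MLE and its residuals?}\label{sec:norms}

This section proves Theorem \ref{thm:norms}. Maximum likelihood amounts to minimizing $F$ over the column space $V$ of $\bX$, a uniformly random $p$-dimensional subspace of $\R^n$. We show that $V$ meets a certain level set of $F$, and meets it only at points with the right norms.

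Let $U=\prox_{\bs\rho}(\taus Z)$ and $f(t)=\E\rho(tU)$. By \eqref{eq:system2}, $U$ is not identically zero and $f'(1)=0$. So $f$ is strictly convex and is minimized at $t=1$. The level sets in question are the nonrandom closed convex sets
\[
K_\delta=\{\bu\in\R^n:F(\bu)\le f(1)+\delta\},\qquad\delta>0 .
\]
Both width estimates below come from the decomposition
\begin{equation}\label{eq:split}
\taus\bg=\bv+\bs\rho'(\bv),\qquad \bv=\prox_{\bs\rho}(\taus\bg).
\end{equation}
The entries of $\bv$ are i.i.d.\ copies of $U$. By \eqref{eq:system}--\eqref{eq:constants} and the law of large numbers, for each fixed $t$,
\begin{equation}\label{eq:lln}
\|\bv\|_n\convP a,\qquad\|\rho'(\bv)\|_n\convP\sigma,\qquad\ip{\rho'(\bv)}{\bv}\convP0,\qquad F(t\bv)\convP f(t).
\end{equation}

\subsection{The column space meets the level set}

\begin{lemma}\label{lem:hit}
For every $\delta>0$, we have $V\cap K_\delta\ne\emptyset$ w.h.p.
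\end{lemma}
\begin{proof}
Let $T$ be the set of $\bth$ with $\|\bth\|_n=1$ and $\ip{\bu}{\bth}\le0$ for all $\bu\in K_\delta$. If $V$ misses $K_\delta$, a separating hyperplane provides a point of $V^\perp\cap T$. It thus suffices to show that $V^\perp$ misses $T$ w.h.p.

By \eqref{eq:lln} and the Lipschitz property of $F$, there is a constant $\eta\in(0,1)$ such that $\bu=\bv+\eta\bs\rho'(\bv)$ lies in $K_\delta$ w.h.p. On this event, \eqref{eq:split} gives, for all $\bth\in T$,
\[
\taus\ip{\bg}{\bth}=\ip{\bu}{\bth}+(1-\eta)\bs\ip{\rho'(\bv)}{\bth}\le(1-\eta)\bs\|\rho'(\bv)\|_n .
\]
The right-hand side tends to $(1-\eta)\taus\sqrt\kappa$ in probability. Since $V^\perp$ is uniformly random of codimension $p$, Lemma \ref{lem:escape} applies with $c=\kappa$.
\end{proof}

\subsection{The column space avoids the atypical points}

Put $D(\bu)=\big|\|\bu\|_n-a\big|+\big|\|\rho'(\bu)\|_n-\sigma\big|$. This function is $(1+L)$-Lipschitz for $\|\cdot\|_n$, and $D(\bv)\convP0$.

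\begin{lemma}\label{lem:miss}
For every $\epsilon\in(0,1)$ there is $\delta>0$ such that w.h.p.\ $V$ misses the set
\[
B=\{\bu\in K_\delta:D(\bu)>(1+L)(a+2)\epsilon\}.
\]
\end{lemma}
\begin{proof}
We first choose the constants. Let $3\Delta=\min\{f(1-\epsilon),f(1+\epsilon)\}-f(1)>0$. Since $F(\bzero)=f(0)\ge f(1)+3\Delta$, every $\bu\in K_\Delta$ obeys $2\Delta\le F(\bzero)-F(\bu)\le|\rho'(0)|\,\|\bu\|_n$. Hence there is a constant $t_0>0$ such that every $\bu\in K_\Delta$ can be written as
\[
\bu=t\bw,\qquad\|\bw\|_n=a,\qquad t\ge t_0 .
\]
By \eqref{eq:lln} and the Lipschitz property of $F$, there is a constant $\eta\in(0,\epsilon)$ such that w.h.p.
\begin{equation}\label{eq:three}
|F(s\bw)-f(s)|<\Delta\quad\text{whenever }\|\bw-\bv\|_n\le\eta\text{ and }s\in\{1-\epsilon,1,1+\epsilon\}.
\end{equation}
Take $\delta=\min\{\Delta,\ t_0\eta^2/(4\bs)\}$. We work on the event that \eqref{eq:three} holds and $D(\bv)\le\epsilon$. Let $\bu=t\bw\in B$.

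We claim that $\|\bw-\bv\|_n>\eta$. Otherwise, by \eqref{eq:three}, the interval $\{s:F(s\bw)\le f(1)+\Delta\}$ contains $1$ and $t$ but neither of $1\pm\epsilon$. Then $|t-1|<\epsilon$, so $\|\bu-\bv\|_n\le(a+1)\epsilon$ and $D(\bu)\le(1+L)(a+1)\epsilon+\epsilon$. This contradicts $\bu\in B$.

The claim and the lower bound in \eqref{eq:taylor} now give, respectively,
\begin{align*}
\ip{\bv}{\bw}&=\tfrac12\big(\|\bv\|_n^2+a^2-\|\bw-\bv\|_n^2\big)\le a^2-\eta^2/2+o_P(1),\\
t\ip{\rho'(\bv)}{\bw}&\le F(\bu)-F(\bv)+\ip{\rho'(\bv)}{\bv}\le\delta+o_P(1).
\end{align*}
The error terms come from \eqref{eq:lln} and do not depend on $\bu$. By \eqref{eq:split} and the choice of $\delta$, it follows that $\taus\ip{\bg}{\bw}\le a^2-\eta^2/4+o_P(1)$. Dividing by $a\taus$, we obtain
\[
\sup_{\bu\in B}\frac{\ip{\bg}{\bu}}{\|\bu\|_n}\le\sqrt{1-\kappa}-\frac{\eta^2}{4a\taus}+o_P(1).
\]
Since $V$ has codimension $n-p$, Lemma \ref{lem:escape} applies to $T=\{\bu/\|\bu\|_n:\bu\in B\}$ with $c=1-\kappa$.
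\end{proof}

\subsection{Proof of Theorem \ref{thm:norms}}

Fix $\epsilon\in(0,1)$ and take $\delta$ from Lemma \ref{lem:miss}. By the two lemmas, w.h.p.\ the closed set $V\cap K_\delta$ is nonempty and $D\le(1+L)(a+2)\epsilon$ on it. In particular, it is compact. So $F$ attains its minimum over $V$ at a point $\hat\bu$ of this set, which is unique by strict convexity. As $\bX$ has full column rank, $\hat\bu=\bX\hbeta$ for a unique $\hbeta$. Since $\epsilon$ was arbitrary,
\[
\|\hat\bu\|_n\convP a\qquad\text{and}\qquad\|\rho'(\hat\bu)\|_n\convP\sigma .
\]

It remains to pass from $\hat\bu$ to $\hbeta$. Write $\bX=\bm Q\bm W^{1/2}$ with $\bm W=\bX^\top\bX$. Multiplying $\bX$ on the left by an orthogonal matrix preserves its law, fixes $\bm W$ and rotates $\bm Q$, so $\bm Q$ and $\bm W$ are independent. The vector $\hat\bu$ depends only on $V$, which is the range of $\bm Q$. Thus $\bx=\bm Q^\top\hat\bu$ is independent of $\bm W$, with $\|\bx\|=\|\hat\bu\|$ and $\|\hbeta\|^2=\bx^\top\bm W^{-1}\bx$.

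For a fixed unit vector $\bm e$, we have $1/(\bm e^\top\bm W^{-1}\bm e)\sim\chi^2_{n-p+1}$. Indeed, by rotational invariance we may take $\bm e=\bm e_1$, and this quantity is then the squared distance from the first column of $\bX$ to the span of the others. Hence $\|\hat\bu\|_n^2/\|\hbeta\|^2\convP1-\kappa$, and $\|\hbeta\|\convP a/\sqrt{1-\kappa}=\taus$. \qed

\section{Likelihood ratio analysis}\label{sec:llr}

This section proves Theorem \ref{thm:wald}. Let $\tX$ consist of the first $p-k$ columns of $\bX$, let $\tbeta$ be its MLE, and put $\bpsi=\rho'(\tX\tbeta)$. We append to $\tX$ an independent standard Gaussian matrix $\bG\in\R^{n\times m}$, for each of
\[
m=k\qquad\text{and}\qquad m=k+1 .
\]
For $m=k$ we take $[\tX,\bG]=\bX$. For $m=k+1$ there is one fictitious covariate. The dependence on $m$ is left implicit.

\subsection{The profile likelihood is linear minus radial}

Define
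\[
M(\bh)=\inf_{\bbeta\in\R^{p-k}}nF(\tX\bbeta+\bh),\qquad P_n(\vs)=M(\bzero)-M(\bG\vs/\sqrt n),\qquad \bh\in\R^n,\ \vs\in\R^m .
\]
The function $M$ is finite and convex, being a partial infimum of a nonnegative convex function. The function $P_n$ is the profile log-likelihood of the new coefficients. Let $\hs_n$ be $\sqrt n$ times the last $m$ coordinates of the MLE for $[\tX,\bG]$. By Theorem \ref{thm:norms} and Corollary \ref{cor:marginal},
\begin{equation}\label{eq:argmax}
\hs_n\text{ maximizes }P_n\text{ w.h.p.},\qquad\hs_n\convd\N(\bzero,\gamma^2\bI_m).
\end{equation}
For $m=k$ we have $\hs_n=\sqrt n\,\hbeta_J$ and, w.h.p., $\Lambda_J=P_n(\hs_n)$.

Let $\mathcal R$ be the set of even convex functions $r:\R\to\R$ with $0\le r(t)\le Lt^2/2$. By Lemma \ref{lem:sandwich} and the Arzel\`a--Ascoli theorem, $\mathcal R$ is a compact metrizable space under locally uniform convergence.

\begin{lemma}\label{lem:radial}
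There are a random $r_n\in\mathcal R$, the same for both values of $m$, and a vector $\bz_n\sim\N(\bzero,\bI_m)$ independent of $r_n$, such that for every constant $A$,
\[
\sup_{\|\vs\|\le A}\big|P_n(\vs)-\sigma\bz_n^\top\vs+r_n(\|\vs\|)\big|\convP0 .
\]
\end{lemma}
\begin{proof}
By Theorem \ref{thm:norms}, $\|\bpsi\|_n\convP\sigma$, and w.h.p.\ $\tbeta$ exists and $\bpsi\ne\bzero$. On this event, the convex function $R(\bh)=M(\bh)-M(\bzero)-\bpsi^\top\bh$ obeys
\begin{equation}\label{eq:R}
0\le R(\bh)\le L\|\bh\|^2/2 .
\end{equation}
Both bounds come from \eqref{eq:taylor} at $\bu=\tX\tbeta$. The lower one uses the optimality condition $\tX^\top\bpsi=\bzero$, and the upper one the choice $\bbeta=\tbeta$ in the infimum. On the complementary event, which depends only on $\tX$, redefine $\bpsi=\bm e_1$ and $R=0$. Set
\[
\bz_n=-\bG^\top\bpsi/\|\bpsi\|,\qquad r_n(t)=\E\big[R(t\bg/\sqrt n)\mid\tX\big],
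\]
with $\bg$ independent of $\tX$. Then $\bz_n$ is standard Gaussian and independent of $\tX$, while $r_n$ is a function of $\tX$ and lies in $\mathcal R$ by \eqref{eq:R}. By construction, w.h.p.
\[
P_n(\vs)=\|\bpsi\|_n\,\bz_n^\top\vs-R(\bG\vs/\sqrt n)\qquad\text{for all }\vs .
\]

Given $\tX$, the vector $\bG\vs$ has the law of $\|\vs\|\bg$. The Poincar\'e inequality and Lemma \ref{lem:sandwich} therefore give
\[
\E\Big[\big(R(\bG\vs/\sqrt n)-r_n(\|\vs\|)\big)^2\Big]\le\frac{\|\vs\|^2}{n}\,\E\big\|\nabla R(\|\vs\|\bg/\sqrt n)\big\|^2\le\frac{4L^2\|\vs\|^4}{n}.
\]
This proves the convergence for each fixed $\vs$. Next, $\|\bG\|_{\mathrm F}^2/n\convP m$. By \eqref{eq:R} and Lemma \ref{lem:sandwich}, both $R(\bG\vs/\sqrt n)$ and $r_n(\|\vs\|)$ are thus w.h.p.\ Lipschitz on $\{\|\vs\|\le A\}$ with constant $2L(m+1)A$. A finite net of this ball makes the convergence uniform.
\end{proof}

\subsection{Two consecutive dimensions force a parabola}

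\begin{lemma}\label{lem:rigid}
Let $r$ be a random element of $\mathcal R$. Suppose that, for each $m\in\{k,k+1\}$, one can couple $r$ with variables $\xi_m\sim\chi_m$ and $t_m\sim\gamma\chi_m$ so that $\xi_m$ is independent of $r$, and $t_m$ almost surely maximizes $\sigma\xi_mt-r(t)$ over $t\ge0$. Then almost surely
\[
r(t)=\frac{\sigma t^2}{2\gamma}\qquad\text{for all }t .
\]
\end{lemma}
\begin{proof}
Let $r'$ be the right derivative of $r$. For $x>0$, let $H(x)\in[0,\infty]$ be the length of the interval $\{t>0:r'(t)<\sigma x\}$. The random function $H$ is nondecreasing, and every maximizer of $\sigma xt-r(t)$ over $t\geq0$ lies between $H(x)$ and $H(x+)$. These two values differ for at most countably many $x$, and $\xi_m$ has a density and is independent of $H$. Hence $t_m=H(\xi_m)$ almost surely, and so
\[
H(\xi_k)\sim\gamma\chi_k,\qquad H(\xi_{k+1})\sim\gamma\chi_{k+1}.
\]

The density of $\chi_m$ is proportional to $x^{m-1}e^{-x^2/2}$. Consequently $\E[\xi_k\varphi(\xi_k)]=\E[\xi_k]\,\E[\varphi(\xi_{k+1})]$ for every measurable $\varphi\ge0$. Apply this first to $\varphi(x)=\E H(x)$, using independence, and then to $\varphi(x)=x$:
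\[
\E[\xi_kH(\xi_k)]=\E[\xi_k]\,\E[H(\xi_{k+1})]=\gamma\,\E[\xi_k]\,\E[\xi_{k+1}]=\gamma\,\E[\xi_k^2]=\gamma k .
\]
It follows that
\[
\E\big[(H(\xi_k)-\gamma\xi_k)^2\big]=\gamma^2k-2\gamma^2k+\gamma^2k=0 .
\]
Thus, almost surely, $H(x)=\gamma x$ for almost every $x>0$, and by monotonicity for every $x>0$. This says that $r'(t)=\sigma t/\gamma$ for $t>0$. Since $r$ is even and $r(0)=0$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wald}}

It is enough to show that every subsequence has a further subsequence along which the conclusion holds. The triples $(r_n,\bz_n,\hs_n)$ are tight, by \eqref{eq:argmax} and the compactness of $\mathcal R$. We may therefore assume that, for both values of $m$,
\[
(r_n,\bz_n,\hs_n)\convd(r,\bz,\hs).
\]
Here $\bz\sim\N(\bzero,\bI_m)$ is independent of $r$, and $\hs\sim\N(\bzero,\gamma^2\bI_m)$. The law of $r$ does not depend on $m$, because $r_n$ does not.

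The function $\Gamma(r,\bz,\vs)=\sigma\bz^\top\vs-r(\|\vs\|)$ is jointly continuous. By Lemma \ref{lem:radial} and \eqref{eq:argmax}, for each fixed $\vs$,
\begin{equation}\label{eq:compare}
\Gamma(r_n,\bz_n,\hs_n)=P_n(\hs_n)+o_P(1)\ge P_n(\vs)+o_P(1)=\Gamma(r_n,\bz_n,\vs)+o_P(1).
\end{equation}
Passing to the limit for all rational $\vs$, we see that $\hs$ almost surely maximizes $\Gamma(r,\bz,\cdot)$. In particular, for all $t\ge0$,
\[
\sigma\|\bz\|\|\hs\|-r(\|\hs\|)\ge\Gamma(r,\bz,\hs)\ge\Gamma(r,\bz,t\bz/\|\bz\|)=\sigma\|\bz\|t-r(t).
\]
So Lemma \ref{lem:rigid} applies with $\xi_m=\|\bz\|$ and $t_m=\|\hs\|$, and gives $r(t)=\sigma t^2/(2\gamma)$. The maximizer of $\Gamma(r,\bz,\cdot)$ is then $\hs=\gamma\bz$, and $2\Gamma(r,\bz,\hs)=(\sigma/\gamma)\|\hs\|^2$. Taking $m=k$ in the first equality of \eqref{eq:compare}, we conclude that
\[
2\Lambda_J-\frac\sigma\gamma\,n\|\hbeta_J\|^2=2\Gamma(r_n,\bz_n,\hs_n)-\frac\sigma\gamma\|\hs_n\|^2+o_P(1)\convP0 .
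\]
This proves Theorem \ref{thm:wald}, and with it Theorem \ref{thm:main}. \qed

\section{Discussion}

We have derived the rescaled chi-square limit from two first-order quantities, the lengths of the MLE and of its residual vector. Convexity and rotational invariance supply all the local information. Two questions remain.
\begin{itemize}
\item The compactness argument gives no rate of convergence. Is there a quantitative form of Lemma \ref{lem:rigid} that explains the accuracy observed in \cite{SCC} at moderate sample sizes?
\item Like Theorem 1 of \cite{SCC}, our result is confined to the global null. We expect Section \ref{sec:llr} to carry over to null coefficients in the presence of a signal, the setting of \cite{SC}, once the analogue of Theorem \ref{thm:norms} is supplied. Does that analogue have an equally short proof?
\end{itemize}

\appendix

\section{Proof of Proposition \ref{prop:exist}}\label{app:exist}

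We follow the approach of \cite{BK,KB}. Note that $\rho'>0$ everywhere, since $\rho'$ is nonnegative and strictly increasing. Put $\nu=\sqrt{1-\kappa}\in(1/\sqrt2,1)$. In the Hilbert space of square-integrable functions of $Z$, with norm $\|\cdot\|_2$, consider the convex program
\begin{equation}\label{eq:program}
\text{minimize}\quad\E\rho(U)\qquad\text{subject to}\quad\nu\|U\|_2-\E[ZU]\le0 .
\end{equation}
Because $\rho'$ is Lipschitz, the objective is finite, continuous and differentiable, with gradient $\rho'(U)$. The feasible set is a closed convex cone.

\emph{A minimizer exists.} Let $Z_A=Z\,\bm 1_{\{0\le Z\le A\}}$. As $A\to\infty$ we have $\|Z-Z_A\|_2\to1/\sqrt2$, so we can fix $A$ with $\|Z-Z_A\|_2<\nu$. This is where $\kappa<1/2$ is needed. Since $\rho(t)\ge\rho'(0)\max\{t,0\}$, every feasible $U$ obeys
\[
\nu\|U\|_2\le\E[Z_AU]+\E[(Z-Z_A)U]\le\frac{A}{\rho'(0)}\,\E\rho(U)+\|Z-Z_A\|_2\|U\|_2 .
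\]
The sublevel sets of \eqref{eq:program} are thus bounded. Being closed and convex, they are weakly compact, and so a minimizer $U$ exists.

\emph{The minimizer is nonzero.} For small $\epsilon>0$, the ray $\{t(Z-\epsilon):t\ge0\}$ is feasible. Along it, the objective has derivative $-\epsilon\rho'(0)<0$ at $t=0$.

\emph{The minimizer solves the system.} The point $Z$ is strictly feasible. By the Lagrange multiplier theorem for convex programs \cite[Section 8.3]{Luenberger}, there is $\lambda\ge0$ such that $U$ minimizes the objective plus $\lambda$ times the constraint function over the whole space, and the latter term vanishes at $U$. That is,
\[
\rho'(U)=\lambda\Big(Z-\frac{\nu U}{\|U\|_2}\Big),\qquad\lambda\big(\E[ZU]-\nu\|U\|_2\big)=0 .
\]
Here $\lambda>0$ because $\rho'>0$. Set $\tau=\|U\|_2/\nu$ and $b=\tau/\lambda$. The first identity becomes $U+b\rho'(U)=\tau Z$, so $U=\prox_{b\rho}(\tau Z)$. The two identities together give $\E[U\rho'(U)]=0$, and $\E[U^2]=(1-\kappa)\tau^2$ by the choice of $\tau$. This is \eqref{eq:system2}. \qed

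\end{document}
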